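\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pat}{\mathcal{P}}

\title{Antichains and the number of tracks in a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{BL16}, Beeker and Lazarovich bounded the number of parallelism classes of tracks in a $2$-pattern on a finite $2$-complex. They later treated $d$-patterns for all $d$, using Ramsey's theorem. We give a short proof of both results, based on one exchange between two antichains and the pigeonhole principle. For a complex with $T$ triangles it yields the bound $12d^3T+1$.
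\end{abstract}

\section{Introduction}

The finiteness theorems of Kneser and Haken for surfaces in a $3$-manifold (see \cite{Kne29} and \cite{Hak61}) rest on a count made inside one triangle: among disjoint normal arcs, only boundedly many are next to an arc that heads for a different side. Dunwoody made the same count for disjoint tracks on a finite $2$-complex, and used it to study group actions on trees (see \cite{Dun85}).

When tracks are allowed to cross, Sageev's construction (see \cite{Sag95}) produces a CAT(0) cube complex in place of a tree. This led Beeker and Lazarovich to define $d$-patterns, in which at most $d$ lifts of tracks cross pairwise. The main theorem of \cite{BL16} bounds the number of parallelism classes of tracks in a $2$-pattern. Its proof is a case analysis of configurations of hyperplanes in a square complex. In \cite{BL17} the same authors obtained a bound for every $d$, through a study of ``intercrosses'' and ``countercrosses'' and repeated use of Ramsey's theorem. They left the constant uncomputed and asked for effective bounds.

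In Section \ref{bound} we give an elementary proof of the following statement. The case $d=2$ contains \cite[Theorem A]{BL16}, and the general case contains the main theorem of \cite{BL17}.

\begin{thmA}
A $d$-pattern on a finite $2$-dimensional simplicial complex with $T$ triangles has at most $12d^3T+1$ parallelism classes of tracks.
\end{thmA}

The tracks through an edge form a poset of width at most $d$, which we describe in Section \ref{prelim}. For $d=1$ this poset is a chain, and the classical proof follows a track together with its successor. We replace the successor of $h$ by its \emph{minimal substitutes}: the minimal sets just above $h$ that can take its place in forming a large antichain. When a lower or an upper part of the poset is cut away, the minimal substitutes change for at most $d^3$ of the remaining elements. The classical count then applies. The argument needs no cube complexes, no analysis of configurations and no Ramsey theory, and it uses no result of \cite{BL16} or \cite{BL17}.

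We note that the general plan is that of \cite{BL16,BL17}: choose neighbours of a track in each edge, and charge the track to a triangle where the choice breaks down. The use of sizes of antichains to make this choice comes from \cite{BL17}. The exchange in Lemma \ref{monotone} is a variant of the one behind Dilworth's lattice of maximum antichains \cite{Dil60}, which appears in \cite{BL17} as the meet and join of crosses. Inequalities of a similar (Monge) type are familiar in sequence comparison (see \cite{Tis08}). What is new here is the notion of a substitute and its stability, Proposition \ref{stable}.

We also note that Theorem A can be inserted in the applications given in \cite{BL16,BL17}. For instance, the reduction of \cite[Section 5]{BL16} now bounds the size of a $d$-pattern of curves on a closed surface of genus $g\ge 2$ by $O(d^3g)$. We do not know the optimal dependence on $d$.

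\section{Preliminaries}\label{prelim}

\subsection{Posets}

The \emph{width} $w(S)$ of a subset $S$ of a finite poset is the largest size of an antichain in $S$. A \emph{lower set} is a subset that contains everything below each of its elements, and an \emph{upper set} is the complement of a lower set. We write $h^\perp$ for the set of elements incomparable with $h$, and $(h,k]=\{p : h<p\le k\}$.

A poset of width at most $d$ with no chain of $d+1$ elements has at most $d^2$ elements, since it is exhausted by removing its minimal elements $d$ times.

\subsection{Tracks and parallelism}

Throughout, $K$ is a finite connected $2$-dimensional simplicial complex with $T$ triangles, and $\tilde K$ is its universal cover. We recall the definitions of \cite{BL16}.

\begin{definition}
A \emph{drawing} is a family of simple paths in the triangles, finitely many in each, such that:
\begin{enumerate}
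\item[(D1)] each path joins interior points of two different sides of its triangle, and otherwise stays in the interior of the triangle;
\item[(D2)] if a path ends at a point of an edge $e$, then in each triangle containing $e$ exactly one path ends at that point.
\end{enumerate}
Gluing the paths at their endpoints, and ignoring other intersections, gives a graph whose components are the \emph{pre-tracks}. A pre-track in $K$ is a \emph{track} if each of its lifts to $\tilde K$ is embedded. A \emph{$d$-pattern} is a drawing made of tracks, such that no $d+1$ distinct lifts of these tracks to $\tilde K$ intersect pairwise.
\end{definition}

A lift of a track cuts $\tilde K$ into two components (see \cite{Dun85}), and so partitions the vertices of $\tilde K$. The ends of an edge are separated exactly when the lift meets the edge an odd number of times. Two tracks are \emph{parallel} if they have lifts giving the same partition, that is, lifts whose numbers of points on each edge agree modulo $2$. We call a track \emph{null} if its lifts meet every edge an even number of times. All null tracks are parallel.

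From now on we fix a $d$-pattern $\Pat$ on $K$.

\subsection{Leaves}

A lift of a track may meet an edge of $\tilde K$ several times. To avoid this we pass to a larger cover.

Let $K^\circ$ be the union of the triangles of $K$ with the vertices removed, and let $\hat K$ be the disjoint union of the universal covers of the components of $K^\circ$. We still speak of the edges and triangles of $\hat K$. The space $K^\circ$ deformation retracts to the incidence graph of its edges and triangles. Hence the incidence graph of each component of $\hat K$ is a tree.

A \emph{leaf} is a pre-track of the lift of $\Pat$ to $\hat K$. Every leaf $h$ has the following properties.
\begin{enumerate}
\item[(L1)] It meets each edge at most once, and has at most one path in each triangle.
\item[(L2)] Its complement in its component of $\hat K$ has a locally constant colouring by two colours, which changes across every path of $h$.
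\end{enumerate}
Indeed, by (D1) and (D2) the natural map from $h$ to the incidence tree is locally injective, hence injective. This is (L1). For (L2), colour the triangles one at a time, following the tree.

\begin{definition}
Two leaves are \emph{twins} if they meet the same edges of $\hat K$. Two tracks of $\Pat$ are \emph{twins} if they are the images of twin leaves.
\end{definition}

Both are equivalence relations, since deck transformations permute the leaves over a given track transitively.

\begin{lemma}\label{twins}
Twin tracks, neither of which is null, are parallel.
\end{lemma}

\begin{proof}
Let $h$ and $k$ be twin leaves over the two tracks, in a component $C$ of $\hat K$, and let $\mathcal T$ be their twin class, which is finite. Lift the projection $C\to K$ to a map $\pi:C\to\tilde K$. This is a regular covering of its image; let $N$ be its deck group. For an edge $e$ of $C$, let $c(e)$ be the number of $N$-translates of $\mathcal T$ whose leaves meet $e$.

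The leaves over $\pi(h)$ are the $N$-translates of $h$, and each translate of $\mathcal T$ contains the same number $n_h$ of them. So $\pi(h)$ meets $\pi(e)$ in $n_hc(e)$ points. Likewise $\pi(k)$ meets it in $n_kc(e)$ points. As the tracks are not null, $n_h$ and $n_k$ are odd, and the two numbers agree modulo $2$.
\end{proof}

\subsection{The poset associated to an edge}

For an oriented edge $e$ of $\hat K$, let $P_e$ be the finite set of leaves that meet $e$. We write $h<k$ in $P_e$ if $h$ and $k$ are disjoint and $e$ meets $h$ before $k$.

A \emph{corner} is an ordered pair $(e,e')$ of distinct sides of a triangle, oriented both away from or both towards their common (removed) vertex. Each triangle has $12$ corners.

\begin{lemma}\label{edge}
The set $P_e$ is a poset of width at most $d$. For a corner $(e,e')$, the orders of $P_e$ and $P_{e'}$ agree on $Q=P_e\cap P_{e'}$, and $Q$ is a lower set of both or an upper set of both.
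\end{lemma}

\begin{proof}
If $h<k<l$, then $h$ and $l$ have different colours in the colouring (L2) of $k$. So they are disjoint, and $h<l$. Two incomparable leaves contain distinct paths that meet inside a triangle. Their images in $\tilde K$ therefore intersect, and are distinct because lifts of tracks are embedded. Thus an antichain has at most $d$ elements.

By (L1), $Q$ consists of the leaves with a path joining $e$ to $e'$. Suppose that both edges point away from their common vertex $v$, and let $h<k$ in $P_e$ with $k\in Q$. The path of $h$ in the triangle starts in the piece that $k$ cuts off at $v$, and cannot leave it. So it ends on $e'$ between $v$ and $k$. Hence $h\in Q$ and $h<k$ in $P_{e'}$. The same holds with $e$ and $e'$ exchanged. Finally, reversing both edges reverses both orders.
\end{proof}

\section{Bounding the number of twin classes}\label{bound}

By Lemma \ref{twins}, the non-null tracks of a twin class are parallel, and the null tracks add at most one parallelism class. Theorem A is therefore a consequence of the following.

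\begin{thmAp}
The tracks of $\Pat$ fall into at most $12d^3T$ twin classes.
\end{thmAp}

We first work in an arbitrary finite poset $P$ of width at most $d$. The largest antichain through an element $h$ has size $w(h^\perp)+1$. In particular $w(h^\perp)\le d-1$.

\begin{definition}
A set $X\subseteq\{p: p>h\}$ is \emph{initial at $h$} if $(h,x]\subseteq X$ for all $x\in X$. It is a \emph{substitute} for $h$ if moreover
\[ w(h^\perp\cup X)>w(h^\perp). \]
We denote by $\Sigma_P(h)$ the family of substitutes for $h$ in $P$ that are minimal under inclusion.
\end{definition}

A substitute is never empty. If $P$ is a chain and $h$ is not its top element, the only minimal substitute consists of the successor of $h$.

To compare $P$ with a subset $Q$, we measure the width lost on restricting to $Q$:
\[ \mu_Q(S)=w(S)-w(S\cap Q). \]

\begin{lemma}\label{monotone}
Let $h<k$ be elements of $Q$, and let $X$ be initial at $h$, with no element greater than $k$. If $Q$ is a lower set, then
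\[ \mu_Q(h^\perp)\le\mu_Q(h^\perp\cup X)\le\mu_Q(k^\perp). \]
If $Q$ is an upper set, both inequalities are reversed.
\end{lemma}

\begin{proof}
Let $I\subseteq I'$ and $J\subseteq J'$ be lower sets, and put $S=J\setminus I$ and $S'=J'\setminus I'$. We claim that
\begin{equation}\label{slide}
\mu_Q(S)\le\mu_Q(S')\qquad\text{if $Q$ is a lower set containing $I'$.}
\end{equation}
Take antichains $A\subseteq S$ and $B\subseteq S'\cap Q$ of maximum size, and exchange their subsets
\[ A_1=\{a\in A : a\notin Q\text{ or }a\ge b\text{ for some }b\in B\},\qquad
   B_1=\{b\in B : b\le a\text{ for some }a\in A\}. \]
Since $J$ is a lower set, $B_1\subseteq J$. Since $I'$ is a lower set inside $Q$, it misses $A_1$. Thus
\[ (A\setminus A_1)\cup B_1\subseteq S\cap Q,\qquad A_1\cup(B\setminus B_1)\subseteq S'. \]
In either union, take $a$ from the first term and $b$ from the second. The relation $b\le a$ is excluded by the definitions. Suppose $a<b$. In the first union this gives $a<b\le a'$ with $a'\in A$. In the second it gives $a\in Q$, and so $b'\le a<b$ with $b'\in B$. Both are impossible. So each union is a disjoint union and an antichain, and $|A|+|B|\le w(S\cap Q)+w(S')$. This is \eqref{slide}.

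Applied to the opposite order and the complements of the four sets, \eqref{slide} reads
\begin{equation}\label{slideop}
\mu_Q(S)\ge\mu_Q(S')\qquad\text{if $Q$ is an upper set containing $P\setminus J$.}
\end{equation}

Now put $I_h=\{p:p\le h\}$ and $J_h=\{p: p\not>h\}$, and similarly for $k$. Then
\[ h^\perp=J_h\setminus I_h,\qquad h^\perp\cup X=(J_h\cup X)\setminus I_h,\qquad k^\perp=J_k\setminus I_k, \]
where $I_h\subseteq I_k$ and $J_h\subseteq J_h\cup X\subseteq J_k$ are lower sets. If $Q$ is a lower set, it contains $I_k$ and \eqref{slide} applies. If $Q$ is an upper set, it contains $P\setminus J_h$ and \eqref{slideop} applies.
\end{proof}

\begin{lemma}\label{exist}
For every chain $h_0<\dots<h_d$ in $P$ there is an index $i<d$ such that $(h_i,h_d]$ is a substitute for $h_i$.
\end{lemma}

\begin{proof}
Let $Q=\{p:p\le h_d\}$. The $d+1$ numbers $w(h_i^\perp\cap Q)$ lie in $\{0,\dots,d-1\}$, so two of them, with indices $i<j$, are equal. Put $h=h_i$ and $X=(h,h_d]$. Adding $h_j$ to a maximum antichain of $h_j^\perp\cap Q$ gives an antichain in $Q$ with no element $\le h$, that is, an antichain in $(h^\perp\cup X)\cap Q$. Hence
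\[ w\big((h^\perp\cup X)\cap Q\big)>w(h^\perp\cap Q). \]
By Lemma \ref{monotone}, $\mu_Q(h^\perp\cup X)\ge\mu_Q(h^\perp)$. The sum of these two inequalities is $w(h^\perp\cup X)>w(h^\perp)$.
\end{proof}

\begin{proposition}\label{stable}
Let $Q$ be a lower or an upper set of $P$. Then $\Sigma_P(h)=\Sigma_Q(h)\neq\emptyset$ for all but at most $d^3$ elements $h$ of $Q$.
\end{proposition}

\begin{proof}
Call $h\in Q$ \emph{good} if there is $k>h$ in $Q$ such that $\mu_Q(k^\perp)=\mu_Q(h^\perp)$ and $(h,k]$ is a substitute for $h$ in $P$. The function $h\mapsto\mu_Q(h^\perp)$ takes at most $d$ values. By Lemma \ref{exist}, the elements that have a given value and are not good contain no chain of $d+1$ elements, so there are at most $d^2$ of them. Thus all but at most $d^3$ elements of $Q$ are good.

Let $h$ be good, with $k$ as above. Since $(h,x]\subseteq Q$ for all $x\in Q$, a subset of $Q$ is initial at $h$ in $Q$ exactly when it is so in $P$. Call an initial set $X\subseteq P$ \emph{short} if it has no element greater than $k$. For such a set, Lemma \ref{monotone} gives $\mu_Q(h^\perp\cup X)=\mu_Q(h^\perp)$, that is,
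\[ w(h^\perp\cup X)-w(h^\perp)=w\big((h^\perp\cup X)\cap Q\big)-w(h^\perp\cap Q). \]
Therefore
\begin{equation}\label{iff}
\text{a short set $X$ is a substitute in $P$ if and only if $X\cap Q$ is a substitute in $Q$.}
\end{equation}
In particular, the two notions of substitute agree on short subsets of $Q$.

It follows that $(h,k]$ is a substitute in both posets, so $\Sigma_P(h)$ and $\Sigma_Q(h)$ are non-empty. An initial set that is not short strictly contains $(h,k]$, so all members of these two families are short. If $X\in\Sigma_P(h)$, then by \eqref{iff} the set $X\cap Q$ is a substitute in $Q$, hence in $P$, and minimality gives $X\subseteq Q$. So both families consist of the minimal substitutes among the short subsets of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Let $(e,e')$ be a corner of $\hat K$ and let $Q=P_e\cap P_{e'}$. Call a leaf $h\in Q$ \emph{exceptional} at this corner unless $\Sigma_{P_e}(h)=\Sigma_Q(h)\neq\emptyset$. By Lemma \ref{edge} and Proposition \ref{stable}, at most $d^3$ leaves are exceptional at each corner. This notion is invariant under deck transformations, and there are $12T$ orbits of corners. So at most $12d^3T$ tracks of $\Pat$ are images of exceptional leaves. It remains to find an exceptional leaf in every twin class of leaves.

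Fix a twin class and an oriented edge $e_0$ that its leaves meet. Let $h$ be maximal, in the order of $P_{e_0}$, among the leaves of this class. Suppose that $h$ is exceptional at no corner.

Using (L2), orient all the edges that meet $h$ towards the same colour as $e_0$. If a path of $h$ joins $e$ to $e'$, then $(e,e')$ and $(e',e)$ are corners, and so
\[ \Sigma_{P_e}(h)=\Sigma_{P_e\cap P_{e'}}(h)=\Sigma_{P_{e'}}(h)\neq\emptyset. \]
As $h$ is connected, $\Sigma_{P_e}(h)$ is the same non-empty family for all the edges $e$ that meet $h$. Choose a leaf $k$ in one of its members. Then $k$ meets every edge that $h$ meets, and $k>h$ in $P_{e_0}$.

If a path of $k$ starts on an edge met by $h$, then $h$ has a path in the same triangle, and $k$ meets both of the sides that this path joins. By (L1), the path of $k$ joins the same two sides. As $k$ is connected, it meets only edges that $h$ meets. So $k$ is a twin of $h$, contrary to the maximality of $h$.
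\end{proof}

\end{document}
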